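# One submartingale for the Cheng–Wang probabilistic Li–Yau inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Wang proved two Li–Yau type inequalities for reflecting diffusions, under variable lower bounds on the curvature and on the second fundamental form. We show that both are the inequality $Y_0\le \mathbb E Y_t$ for one submartingale, whose drift is bounded below by a perfect square. In particular, the second inequality needs no stochastic analysis of its own.

## 1. The theorem

Let $M$ be a complete connected $m$-dimensional Riemannian manifold, possibly with boundary, and let $N$ be the inward unit normal. Let $L=\Delta+Z$ for a smooth vector field $Z$. Assume that, for some $n\ge m$, $K\in C(M)$ and $\sigma\in C(\partial M)$,

$$
\mathrm{Ric}-\nabla Z-\frac{Z\otimes Z}{n-m}\ge K,\qquad
\mathrm{II}(v,v):=-\langle\nabla_vN,v\rangle\ge\sigma|v|^2\quad(v\in T\partial M).
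$$

If $n=m$, then $Z=0$ and the quotient is omitted. Bochner's formula and the inequality $\frac{(\Delta f)^2}{m}+\frac{(Zf)^2}{n-m}\ge\frac{(Lf)^2}{n}$ give the usual form of the first condition:

$$
\Gamma_2(f):=\tfrac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle\ \ge\ K|\nabla f|^2+\tfrac1n(Lf)^2. \tag{1}
$$

Let $X$ be the reflecting $L$-diffusion started at $x$. Write $\mathscr L$ for its boundary local time (zero if $\partial M=\emptyset$) and $P_s$ for its semigroup. As in [CW], $X$ is taken to be defined for all time.

Let $u_0\in C_b^2(M)$ be a positive function in the domain of $L$, with $Lu_0$ bounded and $Nu_0=0$. Put $u_s=P_su_0$, so that

$$
\partial_su=Lu,\qquad Nu=0,\qquad Lu_s=P_sLu_0 .
$$

Thus $u$ and $Lu$ are bounded. By local parabolic regularity, $u$ is smooth for $s>0$, and $u,\nabla u,Lu$ are continuous up to $s=0$.

Fix $t>0$. For $0\le s\le t$ set

$$
U_s=u_{t-s}(X_s),\qquad H_s=(Lu_{t-s})(X_s),\qquad G_s=\frac{|\nabla u_{t-s}|^2}{u_{t-s}}(X_s),
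$$

$$
A_s=\int_0^sK(X_r)\,dr+\int_0^s\sigma(X_r)\,d\mathscr L_r .
$$

In particular, $G_0=(|\nabla u_t|^2/u_t)(x)$, $H_0=Lu_t(x)$, $U_t=u_0(X_t)$ and $H_t=(Lu_0)(X_t)$.

**Theorem** (Cheng–Wang [CW, Theorem 2.1]). *Let $\ell$ be a real adapted process with absolutely continuous paths, $\ell_0=1$ and $\ell_t=0$.*

**(a)** *If*

$$
\mathbb E\Big[\sup_{s\le t}\ell_s^2e^{-2A_s}G_s+\int_0^t\big(\ell_s^2+|\ell_s'|^2\big)e^{-2A_s}ds\Big]<\infty, \tag{2}
$$

*then*

$$
G_0\le\frac n2\,\mathbb E\Big[U_t\int_0^t|\ell_s'|^2e^{-2A_s}ds\Big]-\mathbb E\Big[H_t\int_0^t(\ell_s^2)'e^{-2A_s}ds\Big]. \tag{3}
$$

**(b)** *Let $\sigma=0$ and $K\ge K_0$ for a constant $K_0$. Let $\ell$ be deterministic and nonincreasing, with*

$$
\ell'\in L^2[0,t],\qquad \mathbb E\sup_{s\le t}\ell_s^2G_s<\infty. \tag{4}
$$

*For $\alpha>1$ put $\beta=\alpha-1$ and $\gamma=2K_0\int_0^t\ell_s^2e^{2\alpha K_0s/\beta}ds$. Then $\gamma>\frac1\alpha-1$ and*

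$$
(1+\gamma)G_0-H_0\le\frac{n\alpha}2\,\mathbb E\Big[U_t\int_0^t\Big(\ell_s'+\frac{K(X_s)}\beta\ell_s\Big)^2e^{2A_s/\beta}ds\Big]. \tag{5}
$$

### The hypotheses in the source

The statement above corrects two slips in the printed one.

First, [CW] asks only that $\ell'$ exist almost everywhere. Absolute continuity is meant, since otherwise a Cantor-type $\ell$ in (3) would force $\nabla u_t=0$.

Second, their integrability condition (2.6) is (2) with the weight $e^{-2A_s}$ in the supremum replaced by $e^{R_s}$, where

$$
R_s=\int_0^sK^-(X_r)\,dr+\int_0^s\sigma^-(X_r)\,d\mathscr L_r .
$$

Their proof uses this condition to apply dominated convergence to $\ell^2e^{-2A}G$, so the weight should be $e^{2R_s}$. With that reading, (2.6) implies (2), because $-A\le R$. Exactly as printed, (2.6) implies (4), and it implies (2) when $K$ is bounded below and $\sigma\ge0$. Otherwise I claim (a) only under (2), which is the domination that their proof uses.

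### Previous work and what is new

The original inequality is due to Li and Yau [LY]. Bakry and Ledoux [BL] gave a semigroup proof. Baudoin and Garofalo [BG, Theorem 2.2 and Proposition 2.4] introduced a free deterministic weight and obtained (3) for constant $K$, deterministic $\ell$ and no boundary. Arnaudon and Thalmaier [AT, §3] introduced the submartingale method with an adapted $\ell$, for a constant Ricci bound and no boundary.

The only proof of the full theorem that I know is that of [CW]. It first expands the heat operator on $|\nabla u|^2/u$ in terms of $\mathrm{Hess}\,u$, and then makes three Itô computations:

1. one for (a), followed by a conditioning step;
2. one for (b), which leaves a remainder containing the unknown gradient;
3. one to estimate that remainder.

The proof below makes one Itô computation, with no Hessian expansion, conditioning step or remainder. The identity (6) is the standard one behind [BL] and [BG], and the Lemma is a pathwise relative of the inequalities in [BG] and [AT]. For (a), the argument streamlines those of [AT] and [CW].

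The main new point is that (b) is an instance of the same lemma. The weight on $G$ need only satisfy a differential *inequality*, and the required weight is a square plus the solution of a linear ODE. This also sharpens (5); see §5.

The short truncation in §4 is needed only for (b) with $K$ unbounded above. That case is included in the statement of [CW], but the passage to expectations there is not justified, since (2.6) does not control the weight $e^{2A/\beta}$.

## 2. The submartingale

**Lemma.** *Let $p,q$ be progressively measurable processes, and let $a$ be a continuous adapted process of finite variation. Suppose that*

$$
a_t=0,\qquad a\ge p^2,\qquad da+2a\,dA\ge2pq\,ds,
$$

*and that $\mathbb E\big[\sup_{s\le t}a_sG_s+\int_0^t(p^2+q^2)\,ds\big]<\infty$. Then*

$$
a_0G_0\le\mathbb E\Big[\frac n2\,U_t\int_0^tq^2\,ds-2H_t\int_0^tpq\,ds\Big].
$$

*Proof.* Put $f=\log u$ and $g=u|\nabla f|^2=|\nabla u|^2/u$. Then $\partial_sf=Lf+|\nabla f|^2$ and $uLf=Lu-g$. The product rule gives

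$$
(L-\partial_s)g=u\Big(L|\nabla f|^2+2\langle\nabla f,\nabla|\nabla f|^2\rangle-2\langle\nabla f,\nabla\partial_sf\rangle\Big)=2u\,\Gamma_2(f). \tag{6}
$$

By (1), this is at least $2Kg+\frac2{nu}(g-Lu)^2$.

On $\partial M$ the vector $\nabla u$ is tangential. Differentiating $\langle N,\nabla u\rangle=0$ along it gives $\mathrm{Hess}\,u(N,\nabla u)=\mathrm{II}(\nabla u,\nabla u)$, so $Ng\ge2\sigma g$. Also, $Lu=\partial_su$ solves the Neumann heat equation, as $u$ does.

Write $\succeq$ for inequality up to the differential of a local martingale on $[0,t)$. By Itô's formula, $U$ and $H$ are local martingales and

$$
dG\succeq2G\,dA+\frac{2}{nU}(G-H)^2\,ds .
$$

Define

$$
Y_s=a_sG_s-2H_s\int_0^spq\,dr+\frac n2\,U_s\int_0^sq^2\,dr .
$$

Since $a,G\ge0$, the hypotheses on $a$ give

$$
\begin{aligned}
dY&\succeq G\,(da+2a\,dA)+\Big[\frac{2a}{nU}(G-H)^2-2pqH+\frac n2q^2U\Big]ds\\
&\ge\frac2{nU}\Big(p\,(G-H)+\frac n2\,qU\Big)^2ds\ \ge\ 0 .
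\end{aligned}
$$

Hence $Y_0\le\mathbb EY_{\tau_j}$ for a localizing sequence $\tau_j\uparrow t$. The process $Y$ is continuous on $[0,t]$. Since $U$ and $H$ are bounded, the integrability hypothesis gives $\mathbb E\sup|Y|<\infty$. Thus $Y_0\le\mathbb EY_t$, which is the assertion. ∎

## 3. Two substitutions

**Proof of (a).** Take

$$
p=\ell e^{-A},\qquad q=\ell'e^{-A},\qquad a=p^2 .
$$

Then $da+2a\,dA=2pq\,ds$. The integrability hypothesis of the Lemma is (2), and its conclusion is (3). ∎

**Proof of (b) when $K$ is bounded above.** Take

$$
p=\ell e^{A/\beta},\qquad q=\alpha p',\qquad a=p^2+c,
$$

where

$$
c_s=-\beta e^{-2K_0s}\int_s^t(\ell_r^2)'\,e^{2\alpha K_0r/\beta}\,dr .
$$

Since $(\ell^2)'\le0$, we have $0\le c\le C\ell^2$ for a constant $C$, and $c_0>0$. Since $K$ is bounded, (4) gives the integrability required in the Lemma.

Write $K$ for $K(X_s)$. Differentiating $p^2$ and $c$ gives

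$$
\begin{aligned}
(p^2)'+2Kp^2&=\alpha(p^2)'-\beta(\ell^2)'e^{2A_s/\beta},\\
c'+2Kc\ \ge\ c'+2K_0c&=\beta(\ell^2)'e^{2K_0s/\beta}.
\end{aligned}
$$

Add the two lines. As $A_s\ge K_0s$ and $(\ell^2)'\le0$, we get

$$
a'+2Ka\ge\alpha(p^2)'=2pq .
$$

So the Lemma applies. Because $\int_0^t2pq\,ds=-\alpha$, it reads

$$
(1+c_0)\,G_0\le\frac{n\alpha^2}2\,\mathbb E\Big[U_t\int_0^t|p'|^2ds\Big]+\alpha\,\mathbb EH_t .
$$

Here $\mathbb EH_t=H_0$. Integration by parts gives $c_0=\beta+\alpha\gamma$, that is, $1+c_0=\alpha(1+\gamma)$. Dividing by $\alpha$ yields (5), and $c_0>0$ says that $\gamma>\frac1\alpha-1$. ∎

## 4. Removing the upper bound on $K$ in (b)

The bound on $\gamma$ involves only $\ell$, $\alpha$ and $K_0$, so only (5) remains. Keep $p=\ell e^{A/\beta}$ and write $\|\varphi\|^2=\mathbb E[U_t\int_0^t\varphi_s^2\,ds]$. The right side of (5) is $\frac{n\alpha}2\|p'\|^2$, which we may assume finite.

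Let $T$ be the first zero of $\ell$. By Cauchy–Schwarz,

$$
p_s^2\le(T-s)\int_s^T|p_r'|^2dr\qquad(s\le T). \tag{7}
$$

For $0<\delta<T/2$, let $\chi$ equal $1$ on $[0,T-2\delta]$, equal $0$ on $[T-\delta,t]$, and be linear in between. For $k\ge\max(K_0,0)$, apply §3 with $\chi\ell$ and $K\wedge k$ in place of $\ell$ and $K$. Call the corresponding process $p_k$.

Since $K\wedge k$ lies between $0$ and $K$, and is at most $K$,

$$
|p_k'|\le|(\chi p)'|+|(\chi\ell)'|\,e^{A/\beta}\le|(\chi p)'|+|(\chi\ell)'|\,\frac{\sup p}{\ell_{T-\delta}} .
$$

The right side has finite norm by (7) and (4). On each path, $p_k=\chi p$ for all large $k$. Dominated convergence therefore gives

$$
(1+\gamma_\delta)G_0-H_0\le\frac{n\alpha}2\|(\chi p)'\|^2\le\frac{n\alpha}2\big(\|p'\|+\|\chi'p\|\big)^2,
$$

where $\gamma_\delta$ is $\gamma$ computed from $\chi\ell$. As $\delta\to0$ we have $\gamma_\delta\to\gamma$, and (7) gives

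$$
\|\chi'p\|^2\le2\,\mathbb E\Big[U_t\int_{T-2\delta}^T|p'|^2ds\Big]\longrightarrow0 .
$$

This proves (5) in general and completes the proof of the Theorem. ∎

## 5. A by-product

In the setting of (b), let $K$ be bounded. Keep $a=p^2+c$, but apply the Lemma to the pair $(\sqrt a,\ \alpha pp'/\sqrt a)$, with $0/0=0$. The product of the pair is unchanged, so the hypotheses still hold. We obtain

$$
(1+\gamma)G_0-H_0\le\frac{n\alpha}2\,\mathbb E\Big[U_t\int_0^t\frac{p_s^2}{p_s^2+c_s}\,|p_s'|^2\,ds\Big].
$$

This is (5) with an extra factor at most $1$ in the integrand.

For $K=K_0=0$ and $\ell_s=1-s/t$, the factor equals $1/\alpha$. For every $\alpha>1$ we then recover the sharp Li–Yau inequality

$$
\frac{|\nabla u_t|^2}{u_t^2}-\frac{Lu_t}{u_t}\le\frac n{2t},
$$

whereas (5) gives $n\alpha/(2t)$.

## References

[AT] M. Arnaudon and A. Thalmaier, *Li–Yau type gradient estimates and Harnack inequalities by stochastic analysis*, in Probabilistic Approach to Geometry, Adv. Stud. Pure Math. 57 (2010), 29–48. arXiv:0902.2681.

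[BG] F. Baudoin and N. Garofalo, *Perelman's entropy and doubling property on Riemannian manifolds*, J. Geom. Anal. 21 (2011), 1119–1131. arXiv:0911.1819.

[BL] D. Bakry and M. Ledoux, *A logarithmic Sobolev form of the Li–Yau parabolic inequality*, Rev. Mat. Iberoam. 22 (2006), 683–702.

[CW] L.-J. Cheng and F.-Y. Wang, *Probability versions of Li–Yau type inequalities and applications*, arXiv:2411.03712 (2024).

[LY] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.
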